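# On the algebraic relations between dihedral modular graph functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low energy expansion of genus-one superstring amplitudes involves the modular functions $C_{a_1,\dots,a_\rho}$, which evaluate $(\rho-1)$-loop vacuum diagrams on a torus. D'Hoker, Green and Vanhove found a two-loop relation at every odd weight, and asked how many of these functions are independent. We prove an explicit identity which, at every weight, reduces a sum of three-loop functions to two loops. We then show that this family completes the list of polynomial relations through three loops, so that these functions generate a polynomial ring with explicit generators. Finally, we show that there is no such family at any higher loop order. For $L\ge4$, the $L$-loop functions of weight at least $2L^3$ are algebraically independent over those with fewer loops.

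## 1 Introduction

Expanding a genus-one closed string amplitude in powers of the momenta produces modular functions of the torus modulus $\tau=\tau_1+i\tau_2$, one for each world-sheet Feynman diagram. D'Hoker, Green and Vanhove [1] discovered that these functions obey unexpected identities. They derived Laplace equations for the two-loop diagrams and obtained one linear relation at each odd weight. They also conjectured four higher-loop relations at weights four and five. They then asked how many functions are independent at a given weight, and what ring the functions generate.

The four conjectures were proven in [2, 3, 4]. Using the holomorphic subgraph reduction of [3], D'Hoker and Kaidi [5] obtained the identities at weight six and the dihedral identities at weight seven. Bases at low weight were constructed in [6]. The connection with iterated Eisenstein integrals [7, 8] has since led to an algorithm which treats individual graphs [9].

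Results valid at all weights are scarcer. The two-loop functions are well understood [1, 10]. Laplace equations are known for three-loop families [11, 12]. Families of identities which also involve other graph topologies have been generated from low weight seeds in [13]. To our knowledge, the relations among the functions $C_{a_1,\dots,a_\rho}$ have not been determined for all weights at any loop order beyond two. We shall determine them completely through three loops, and exclude them outside a finite range of weights at each higher loop order.

### 1.1 Overview of results

Let $\Lambda=\sqrt{\pi/\tau_2}\,(\mathbb Z\tau+\mathbb Z)$. For integers $a_r\ge1$, the dihedral functions of [1] are

$$C_{a_1,\dots,a_\rho}=\sum_{p_1+\dots+p_\rho=0}\ \prod_{r=1}^\rho|p_r|^{-2a_r}\tag{1.1}$$

Throughout, momenta run over the non-zero lattice points. The function is symmetric in its indices, has weight $w=\sum a_r$, and has $L=\rho-1$ loops. Let $\mathcal R_L$ be the $\mathbb C$-algebra generated by the functions (1.1) with at most $L$ loops, with $\mathcal R_0=\mathbb C$. Since we work over $\mathbb C$, relations whose coefficients are zeta values are included.

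• For $\rho=2$, one has $C_{a,b}=E_{a+b}$, where $E_w=\sum|p|^{-2w}$ is the non-holomorphic Eisenstein series.

• For $\rho=3$ and each odd weight $w=2\mu+3$, it was shown in [1] that

$$\sum_{\mu_1+\mu_2+\mu_3=\mu}\ \prod_{r=1}^3\frac{(\mu-\mu_r)!}{\mu_r!}\ C_{1+\mu-\mu_1,\,1+\mu-\mu_2,\,1+\mu-\mu_3}\ \in\ \mathbb C\,E_w+\mathbb C\tag{1.2}$$

• For $\rho=4$, we find a relation at every weight.

**Theorem 1.** *For all $w\ge4$, with sums over ordered tuples of positive integers,*

$$\begin{aligned}\sum_{a+b+c+d=w}C_{a,b,c,d}={}&4\sum_{a+b+c=w}C_{a,b,c}+3(w-2)\sum_{a+b=w-1}C_{a,b,1}\\&+3\sum_{k=2}^{w-2}(k-1)(w-k-1)E_kE_{w-k}-\frac{(w-2)(w^2-3w+14)}2E_w\end{aligned}\tag{1.3}$$

One further three-loop relation is provided by the weight seven identities of [5, §3.4], namely

$$7C_{2,2,2,1}-28C_{4,2,1}-14C_{3,2,2}-21E_3E_4+31E_7\ \in\ \mathbb C\tag{1.4}$$

There are no others.

**Theorem 2.** *The relations (1.2), (1.3) and (1.4) generate all polynomial relations among the $E_w$, $C_{a,b,c}$ and $C_{a,b,c,d}$. The ring $\mathcal R_3$ is the polynomial ring on the following functions, taken with non-increasing indices:*

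- *the $E_w$ with $w\ge2$;*
- *the $C_{a,b,c}$ other than the $C_{m,m,1}$ with $m\ge1$;*
- *the $C_{a,b,c,d}$ other than $C_{2,2,2,1}$ and the $C_{m,1,1,1}$ with $m\ge1$.*

At weights $w=2,3,\dots,10$ the numbers of generators are therefore $1,1,2,2,5,5,10,12,17$.

• For $\rho\ge5$, no infinite family exists.

**Theorem 3.** *Fix $L=\rho-1\ge4$. The functions $C_{a_1,\dots,a_\rho}$ with $a_1\ge\dots\ge a_\rho$ which satisfy either $w\ge2L^3$ or $a_\rho\ge2$ are, all together, algebraically independent over $\mathcal R_{L-1}$.*

Thus, for $L\ge4$ and $w\ge2L^3$, the number of independent $L$-loop functions of weight $w$ equals the number of partitions of $w$ into $L+1$ parts.

Besides (1.2) and (1.4), the proofs use one result from the literature, a theorem of Matthes [14] which is stated in section 3.1.

### 1.2 Organization

Section 2 proves Theorem 1 with a generating function. Section 3 derives differential equations at arbitrary loop order and uses them to reduce algebraic independence to a linear problem. Section 4 sets up this problem and solves it at two loops. Sections 5 and 6 treat three loops and higher loops, and section 7 contains some comments. One step of the linear algebra is deferred to appendix A.

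## 2 The three-loop identity

### 2.1 Illustration for low weight

For $w=4$ and $w=5$, equation (1.3) reads

$$\begin{aligned}C_{1,1,1,1}&=24C_{2,1,1}+3E_2^2-18E_4\\4C_{2,1,1,1}&=30C_{3,1,1}+21C_{2,2,1}+12E_2E_3-36E_5\end{aligned}\tag{2.1}$$

Since $30C_{2,2,1}=12E_5+\zeta(5)$, these are two of the relations conjectured in [1]. The first case beyond the range of [5] is

$$\begin{aligned}&4C_{5,1,1,1}+12C_{4,2,1,1}+6C_{3,3,1,1}+12C_{3,2,2,1}+C_{2,2,2,2}\\&\quad=48C_{6,1,1}+60C_{5,2,1}+60C_{4,3,1}+12C_{4,2,2}+12C_{3,3,2}\\&\qquad+30E_2E_6+48E_3E_5+27E_4^2-162E_8\end{aligned}\tag{2.2}$$

### 2.2 The generating function

Following [1], we use the massive propagator $G_p=(|p|^2-t)^{-1}$, regarded as a formal power series in $t$. We define

$$\begin{gathered}\mathcal K=\sum_{p_1+\dots+p_4=0}\prod_{i=1}^4G_{p_i},\qquad\mathcal W=\sum_{p+q+r=0}G_pG_qG_r,\qquad\mathcal V=\sum_{p+q+r=0}\frac{G_pG_q}{|r|^2},\\ \mathcal B_k=\sum_pG_p^k\quad(k\ge2),\qquad\mathcal E=\sum_p\frac{G_p}{|p|^2}\end{gathered}$$

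We write $\doteq$ for equality of the coefficients of $t^n$ for all $n\ge1$. Theorem 1 is the coefficient of $t^{w-3}$ in

$$t\mathcal K\doteq4\mathcal W+3\partial_t(t\mathcal V)+3t\mathcal B_2^2-3t\mathcal B_4-\mathcal B_3-6\partial_t\mathcal E\tag{2.3}$$

Indeed, the last three terms contribute $-E_w$ times $3\binom{w-1}3+\binom{w-1}2+6(w-2)$, which is the coefficient in (1.3).

### 2.3 Proof of Theorem 1

As in [5], we first remove the configurations in which two momenta sum to zero. There are three pairings of the momenta. Any two of them overlap in $\mathcal B_4$, and all three cannot hold at once. The remaining part of $\mathcal K$ is therefore $\mathcal K^*=\mathcal K-3\mathcal B_2^2+3\mathcal B_4$.

On the remaining configurations we have

$$t\prod_{i=1}^4G_{p_i}=\sum_{i<j<k}\mathcal A(p_i,p_j,p_k)\,G_{p_i}G_{p_j}G_{p_k},\qquad\mathcal A(p,q,r)=\frac{pqr}{(p+q)(p+r)(q+r)}\tag{2.4}$$

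To see this, let $e_3,e_4$ be the elementary symmetric polynomials in the $p_i$. By momentum conservation, the denominator of $\mathcal A$ equals $-e_3$ for every triple. The triple which omits $p_l$ thus has $\mathcal A=-e_4/(e_3p_l)$. After division by $\prod G_{p_i}$, the right side of (2.4) becomes $-(e_4/e_3)\sum_l(\bar p_l-t/p_l)=t$.

Let $\mathcal F=\sum\mathcal A(p,q,r)G_pG_qG_r$, summed over all triples for which the denominator is non-zero. Its coefficients of $t^n$ with $n\ge1$ converge absolutely. Indeed, for $|p|\le|q|\le|r|$ the summand is bounded by a constant times

$$\frac1{|p|^3}\cdot\frac1{|q|^{3/2}\,|p+q|}\cdot\frac1{|r|^{1/2}\,|p+r|\,|q+r|}$$

By Hölder's inequality, the sum over $r$ and then the sum over $q$ are each at most $\sum|p|^{-5/2}<\infty$.

We now sum (2.4). The triples with $p+q+r=0$ are absent from $\mathcal K^*$, and on them $\mathcal A=-1$. Hence

$$t\mathcal K^*\doteq4\mathcal F+4\mathcal W\tag{2.5}$$

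The propagators are even in the momenta, whereas

$$\mathcal A(p,q,r)+\mathcal A(p,q,-r)=\frac{-2pqr^2}{(p^2-r^2)(q^2-r^2)}$$

is odd in $q$. The triples with $p^2,q^2,r^2$ distinct therefore cancel in $\mathcal F$. Cancellations of this type are familiar from tree amplitudes of integrable field theories in two dimensions [15].

Only triples with two or three equal momenta survive. Since $\mathcal A(p,p,q)=pq/(2(p+q)^2)$, they give

$$4\mathcal F\doteq3\partial_t\mathcal Q+\tfrac12\mathcal B_3,\qquad\mathcal Q=\sum_{p\ne\pm q}\frac{pq}{(p+q)^2}G_pG_q\tag{2.6}$$

To evaluate $\mathcal Q$, put $P=p+q$. The relation $pq\bar P=q/G_p+p/G_q+tP$ gives

$$\frac{pq}{P^2}G_pG_q=\frac{t\,G_pG_q}{|P|^2}+\frac{pG_p+qG_q}{P^2\bar P}$$

Each term is absolutely summable at order $t^n$ with $n\ge1$. The sum of $pG_p/(P^2\bar P)$ over all non-zero $p$ and $P$ vanishes by parity. Omitting the terms with $P=p$, for which $q=0$, leaves $-\mathcal E$. On the left side, the terms with $p=q$ contribute $\mathcal B_2/4$. Thus

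$$\mathcal Q\doteq t\mathcal V-2\mathcal E-\tfrac14\mathcal B_2$$

Substituting into (2.6) and (2.5), and using $\partial_t\mathcal B_2=2\mathcal B_3$, gives (2.3). ∎

## 3 Differential equations at arbitrary loop order

We shall construct derivations which lower the loop order by one. Applying $L$ of them to an $L$-loop function gives numbers, which we compute in closed form. The derivations play the role of the generators $\epsilon_k^{(j)}$ in [7, 8].

### 3.1 Iterated integrals and derivations

The sums (1.1) converge locally uniformly when $\tau$ and $\bar\tau$ vary independently over the upper and lower half planes. Any polynomial identity continues to this domain. We fix $\bar\tau$, put $\varepsilon=1/\bar\tau$, and from now on describe a momentum $(m,n)\in\mathbb Z^2$ by

$$q=m+\varepsilon n,\qquad p=\frac{m\tau+n}{1-\varepsilon\tau}=n+xq,\qquad x=\frac\tau{1-\varepsilon\tau}$$

Then $\pi(m\tau+n)(m\bar\tau+n)/\tau_2=-2\pi i\,pq$. We drop the constant factor $(-2\pi i)^{-w}$, so that the summand of (1.1) becomes $\prod(p_rq_r)^{-a_r}$.

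For $k\ge3$ we set $g_k=\sum p^{-k}$. This vanishes for odd $k$, and is $(1-\varepsilon\tau)^k$ times a holomorphic Eisenstein series for even $k$. Let $\mathcal I$ be the algebra spanned by the iterated integrals, based at $\tau=i$, of the forms $dx,\ g_4dx,\ g_6dx,\dots$

We use the following result [14, Theorem 3.1]. *The iterated integrals formed from a linearly independent family of holomorphic modular forms for $SL(2,\mathbb Z)$, the constant $1$ being allowed, are linearly independent.*

Moving the base point from the cusp to $i$ is a triangular change of basis, so our integrals are independent at $\varepsilon=0$. Their Taylor coefficients at $\tau=i$ are rational in $\varepsilon$. They are therefore independent for all but countably many $\bar\tau$, and we choose such a $\bar\tau$.

For $F\in\mathcal I$ we can write

$$-\frac{dF}{dx}=\delta_0F+\sum_{k=4,6,\dots}(k-1)\,g_k\,\delta_kF,\qquad\delta_0F,\ \delta_kF\in\mathcal I\tag{3.1}$$

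This expression is unique, as one sees by integrating it and using linear independence. By the Leibniz rule, $\delta_0$ and the $\delta_k$ are then derivations of $\mathcal I$.

A *letter* is a monomial $D=\partial_X^i\partial_Y^j$ of positive even degree, where $X,Y$ are auxiliary variables. We write $\Box=\partial_X\partial_Y$. To each letter we attach a derivation by the recursion

$$\delta_{\partial_X^{k-2}}=\delta_k,\qquad i\,\delta_{\partial_X^{i-1}\partial_Y^{j+1}}=\big[\delta_{\partial_X^i\partial_Y^j},\delta_0\big]\quad(i\ge1)\tag{3.2}$$

### 3.2 Marked sums

We encode the edge factor $p^{-a}q^{-b}$, with $a,b\ge1$, by the monomial

$$\frac{X^{a-1}}{(a-1)!}\,\frac{Y^{b-1}}{(b-1)!}$$

By linearity, a polynomial $\psi$ in $L+1$ points $(X_i,Y_i)$ encodes a sum over $L+1$ momenta with total zero. We call this an *unmarked* sum.

A *marked* sum has one edge, labelled $0$, which carries $p^{-a}$ alone. This factor is encoded by $X_0^{a-1}/(a-1)!$. We replace each $Y_i$ by $Y_i-Y_0$. A marked sum $[\Psi]$ then corresponds to a polynomial $\Psi$ in $L+1$ points which is invariant under a common translation of the $Y_i$.

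All these sums converge absolutely and locally uniformly. By Young's inequality, a convolution of copies of $|p|^{-2}$ lies in $\ell^{3/2}$, while $|p|^{-1}$ lies in $\ell^3$. Let $V_L$ be the span of the constants and the marked sums with at most $L$ loops, with $V_0=\mathbb C$ and $V_{-1}=0$.

Unmarked $L$-loop sums belong to $V_L$. To see this, choose a polynomial $\chi$ with $\sum_i\partial_{Y_i}\chi=\psi$, and insert $\sum q_i=0$ into the sum encoded by $\chi$. Multiplication by $q_i$ acts as $\partial_{Y_i}$ when $b_i\ge2$, and marks the edge $i$ when $b_i=1$. The sum encoded by $\psi$ therefore equals $\sum_i[\Psi_i]$, where $\Psi_i=-\chi(X_l,Y_l-Y_i)$ has the edge $i$ marked. We shall only need the differences

$$\Psi_i-\Psi_j=\int_{Y_j}^{Y_i}dy\ \psi(X_l,Y_l-y)\tag{3.3}$$

### 3.3 Algebraic representation of the derivations

Let $N=\sum_{i=0}^LX_i\partial_{Y_i}$, and let $D_{(i)}$ denote the letter $D$ acting on the $i$-th point. We define

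$$M_D\Psi=\sum_{i=1}^L\big(D_{(i)}-D_{(0)}\big)\Psi\,\Big|_{(X_i,Y_i)=(X_0,Y_0)}\qquad(L\ge2)\tag{3.4}$$

where in each term the merged point is marked. For $L=1$ we let $D$ act on $(\xi,\eta)$ and define the number

$$M_D\Psi=D\int_0^\xi ds\ \Psi\big((s,0),(s-\xi,-\eta)\big)\Big|_{\xi=\eta=0}\tag{3.5}$$

**Lemma 1.** *One has $V_L\subset\mathcal I$. If $\Psi$ has $L$ loops, then*

$$\delta_0[\Psi]\equiv[N\Psi]\ \bmod V_{L-1},\qquad\delta_D[\Psi]\equiv[M_D\Psi]\ \bmod V_{L-2}$$

*Proof.* We have $-dp^{-a}/dx=aq\,p^{-a-1}$ and $q_0=-\sum_{i\ge1}q_i$. Hence $-d/dx$ acts as $\sum_{i\ge1}(X_i-X_0)q_i$. Each resulting sum converges absolutely, since at most one edge decays more slowly than $|p|^{-2}$. The terms with $b_i\ge2$ give $[N\Psi]$.

When $b_i=1$ we perform a holomorphic subgraph reduction, as in [3]. Put $a=a_0$, $a'=a_i$ and $P=p_0+p_i$. The two edges carry

$$a'p_0^{-a}p_i^{-a'-1}-a\,p_0^{-a-1}p_i^{-a'}=\frac\partial{\partial p_0}\Big(p_0^{-a}(P-p_0)^{-a'}\Big)\tag{3.6}$$

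For $P\ne0$, partial fractions turn this into

$$\sum_{j\ge1}j\,P^{j-a-a'}\big(\gamma_j'p_i^{-j-1}-\gamma_jp_0^{-j-1}\big),\qquad\gamma_j=\binom{a+a'-j-1}{a-j},\quad\gamma_j'=\binom{a+a'-j-1}{a'-j}$$

Since $\gamma_1=\gamma_1'$, the term $j=1$ is absolutely summable over $p_0$ and odd under $p_0\leftrightarrow p_i$, so it drops out. The sum over $p_0\ne0,P$ is thus

$$\sum_{j\ge2}j\,(\gamma_j'-\gamma_j)\big(g_{j+1}P^{j-a-a'}-P^{-a-a'-1}\big)$$

The part without $g_{j+1}$ contributes an element of $V_{L-1}$. The coefficient of $(k-1)g_k$ is $(\gamma'_{k-1}-\gamma_{k-1})P^{k-1-a-a'}$. This is exactly the edge factor encoded by (3.4) with $D=\partial_X^{k-2}$.

For $P=0$, the sum of (3.6) is $(-1)^{a'-1}(k-1)g_k$ with $k=a+a'+1$. If $L\ge2$, it multiplies the unmarked sum over the other edges, which lies in $V_{L-2}$. If $L=1$, it is the only contribution, and it agrees with (3.5) by Euler's beta integral.

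As $N$ is nilpotent, induction on $L$ and on the degree in $Y$ gives $V_L\subset\mathcal I$. We have also obtained the formulas for $\delta_0$ and $\delta_k$. Finally, (3.4) and (3.5) both satisfy $M_DN-NM_D=M_{[D,X\partial_Y]}$, where $N$ acts as zero on numbers. This is the recursion (3.2). ∎

### 3.4 The generating function for the symbols

For $F\in V_L$, the quantities $\delta_{D_L}\cdots\delta_{D_1}F$ are constants. We call this function of the word $D_1\dots D_L$ the *symbol* of $F$. Counting degrees in (3.3)–(3.5) shows that a function (1.1) of weight $w$ contributes only to words of total degree $2(w-L)$. Different weights may therefore be treated separately.

At one loop, the first $w-1$ derivatives of $E_w$ with respect to $x$ lie in $V_1$, and the $w$-th is a non-zero multiple of $g_{2w}$. Hence $\delta_{2w}\delta_0^{w-1}E_w\ne0$, and the symbol of $E_w$ is non-zero on the letter $\Box^{w-1}$.

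For $L\ge2$ we introduce commuting variables $c_0,c_1,\dots$ and the series

$$\mathcal C=\sum_{k_1,\dots,k_\rho\ge0}c_{k_1}\cdots c_{k_\rho}\,C_{k_1+1,\dots,k_\rho+1},\qquad\varphi(X,Y)=\sum_{k\ge0}c_k\frac{(XY)^k}{k!^2}$$

Then $\mathcal C$ is encoded by $\psi=\prod_l\varphi(X_l,Y_l)$. Its symbol is expressed through the distributions $f_{\sigma,s}=X^\sigma\delta^{(s)}(Y)/\sigma!$, where $\delta^{(s)}$ is a derivative of the Dirac function. They are set to zero when an index is negative, and obey

$$\partial_Xf_{\sigma,s}=f_{\sigma-1,s},\qquad\partial_Yf_{\sigma,s}=f_{\sigma,s+1},\qquad\frac{X^aY^b}{a!\,b!}f_{\sigma,s}=(-1)^b\binom{\sigma+a}a\binom sbf_{\sigma+a,s-b}\tag{3.7}$$

We define an initial vector, an operator for each letter, and a linear form by

$$u_{m,i}=\sum_{\sigma=0}^mc_{i+\sigma}f_{\sigma,m-\sigma},\qquad R_DU=\varphi\,DU-U\,D\varphi,\qquad\langle f_{\sigma,s}\rangle_j=c_{j+s}\tag{3.8}$$

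The *height* of the letter $\partial_X^i\partial_Y^j$ is $j-i$.

**Lemma 2.** *The symbol of $\mathcal C$ vanishes unless the word has total height zero and every proper initial segment has positive height. For such a word, write $D_1=\partial_X^i\partial_Y^{i+m+1}$, and let $j$ be the exponent of $\partial_Y$ in $D_L$. The symbol then equals*

$$(-1)^{L-1}\rho!\ \big\langle R_{D_{L-1}}\cdots R_{D_2}\,\varphi\,u_{m,i}\big\rangle_j\tag{3.9}$$

*Proof.* For a combination $U$ of the $f_{\sigma,s}$, put

$$\Psi_U=\int dy\ U(X_0,Y_0-y)\prod_{l\ge1}\varphi(X_l,Y_l-y)$$

If there are $r\ge2$ unmarked edges, (3.4) gives $M_D\Psi_U=-r\,\Psi_{R_DU}$.

For the first letter we have $\sum_iM_D\Psi_i=\sum_{i\ne j}D_{(j)}(\Psi_i-\Psi_j)$, with the points $i$ and $j$ identified. We write the range of integration in (3.3) as $\theta(Y_i-y)-\theta(Y_j-y)$, where $\theta$ is the step function. The result is $-\rho(\rho-1)\Psi_{\varphi u}$ with

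$$u=D\big(\theta(Y)\varphi\big)-\theta(Y)D\varphi$$

Now $\partial_Y^k(\theta\varphi)-\theta\,\partial_Y^k\varphi=\sum_{\sigma+s=k-1}c_\sigma f_{\sigma,s}$. Hence $u=u_{m,i}$ if $D$ has positive height, and $u=0$ otherwise.

For the last letter, the same device applied to (3.5) gives $-\int dX\,dY\,Uv$, where $v=D(\theta(X)\varphi)-\theta(X)D\varphi$. This vanishes unless $D=\partial_X^{j+m'+1}\partial_Y^j$ with $m'$ positive and odd. In that case it sends $f_{\sigma,s}$ to $c_{j+s}$ if $\sigma+s=m'$, and to zero otherwise.

By (3.7), after any number of letters only those $f_{\sigma,s}$ occur for which $\sigma+s+1$ equals the accumulated height. This gives the condition on the word. ∎

### 3.5 A criterion for algebraic independence

**Lemma 3.** *If linear combinations $F_1,\dots,F_r$ of $L$-loop functions (1.1) have linearly independent symbols, then they are algebraically independent over $\mathcal R_{L-1}$.*

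*Proof.* We first show that a non-zero symbol is non-zero on some Lie polynomial. The argument adapts the standard bracketing of Lyndon words [16].

Represent a word by the path of its accumulated heights, and let its area be the sum of these heights. Call the word *positive* if all interior vertices of the path lie strictly above the chord joining its ends. By Lemma 2, symbols are supported on positive words.

Cut a positive word $W$ of length at least two at an interior vertex closest to the chord. Then $W=W'W''$, where both factors are positive and $W'$ has the larger slope. In particular, $W''W'$ has smaller area than $W$. Define $\lambda(W)=[\lambda(W'),\lambda(W'')]$, with $\lambda(D)=D$ for letters. By induction, $\lambda(W)$ equals $W$ plus a combination of rearrangements of smaller area. If $W$ has minimal area in the support of a symbol, the symbol therefore takes the same non-zero value on $\lambda(W)$ as on $W$.

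The symbols of the $F_a$ thus remain independent on Lie polynomials. A Lie polynomial in the $\delta_D$ is a derivation. So there are derivations $\partial_a$, of length $L$ in the $\delta_D$, with $\partial_aF_b$ equal to $1$ for $a=b$ and $0$ otherwise. They annihilate $V_{L-1}$, and hence $\mathcal R_{L-1}$.

Apply these derivations repeatedly to a polynomial relation among the $F_a$ with coefficients in $\mathcal R_{L-1}$. Its coefficients of top degree must vanish at the chosen $\bar\tau$. As this holds for all but countably many $\bar\tau$, they vanish identically. ∎

## 4 Structure of the symbol equations

### 4.1 Null functionals

A linear combination of the functions with $\rho$ edges and weight $w$ has the form $\Phi(\mathcal C)$. Here $\Phi$ is a linear functional on the monomials $c_{k_1}\cdots c_{k_\rho}$ with $\sum k_r=n=w-\rho$, extended by zero to all other monomials. We call $\Phi$ *null* if the symbol of $\Phi(\mathcal C)$ vanishes. By Lemma 2, this means that

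$$\Phi\Big(\big\langle R_{D_{L-1}}\cdots R_{D_2}\,\varphi\,u_{m,i}\big\rangle_j\Big)=0\tag{4.1}$$

for all odd $m\ge1$, all $i,j\ge0$, and every choice of the $\rho-3$ letters. We shall also view $\Phi$ as a symmetric functional on polynomials in $\rho$ variables $t_r$, by identifying $\prod t_r^{k_r}$ with $\prod c_{k_r}$.

The following lemma is proven in appendix A.

**Lemma 4.** *For $\rho\ge4$, a null functional which vanishes on all monomials divisible by $c_0$ is zero.*

To control the monomials divisible by $c_0$ we shall mostly take $m=1$. From (3.7) we find

$$\varphi\,u_{1,i}=Af_{0,1}+Bf_{1,0},\qquad A=c_0c_i,\quad B=c_0c_{i+1}-c_1c_i\tag{4.2}$$

For arbitrary coefficients $A,B$ and for $k\ge2$, we also have

$$\begin{aligned}R_{\Box^k}(Af_{0,1}+Bf_{1,0})&=-c_kA\,f_{0,1}-(c_kB-c_{k+1}A)f_{1,0}\\R_\Box(Af_{0,1}+Bf_{1,0})&=(c_0B-c_1A)f_{0,1}+(c_2A-2c_1B)f_{1,0}\end{aligned}\tag{4.3}$$

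### 4.2 The case $C_{a,b,c}$

For $\rho=3$, equation (4.1) states that $\Phi(t_1^it_2^jZ_m)=0$ for odd $m$, where

$$Z_m=\sum_{\sigma+r+s=m}\binom{\sigma+r}r\binom{s+r}r\,t_1^\sigma t_2^s(-t_3)^r$$

With $\omega=t_1+t_2-t_3$, one has $\sum_mZ_mz^m=(1-\omega z+t_1t_2z^2)^{-1}$. For odd $m$, $Z_m$ is thus a monic odd polynomial of degree $m$ in $\omega$ over $\mathbb C[t_1,t_2]$. Hence $\Phi$ is invariant under $\omega\to-\omega$ at fixed $t_1,t_2$.

Regard $t_1,t_2,t_3$ as the values of a binary quadratic form at $(1,0)$, $(0,1)$ and $(1,1)$. This reflection and the permutations of the $t_r$ generate the action of $GL(2,\mathbb Z)$. By Zariski density, $\Phi$ is invariant under $SL(2,\mathbb C)$. The invariants of a binary quadratic form are the polynomials in its discriminant. So there is no non-zero null functional for odd $n$, and at most one, up to scale, for even $n$.

For $n=2\mu$, the left side of (1.2) supplies this functional, and it contains $C_{\mu+1,\mu+1,1}$ with a positive coefficient. The two-loop functions listed in Theorem 2 therefore have independent symbols.

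## 5 The modular functions $C_{a,b,c,d}$

Let $\Phi$ be a null functional with $\rho=4$. We introduce the symmetric arrays

$$\alpha(i,j,k)=\Phi(c_0c_ic_jc_k),\qquad\beta(i,j,k)=\Phi(c_1c_ic_jc_k)$$

which satisfy $\beta(i,j,0)=\alpha(i,j,1)$. We assume that $C_{n+1,1,1,1}$ does not occur, so that $\alpha(n,0,0)=0$. We shall show that $\Phi=0$, except possibly on the monomial $c_0c_1^3$.

### 5.1 The equations with $m=1$

Equations (4.1)–(4.3) give

$$\beta(i,j,k)=\alpha(i+1,j,k)+\alpha(i,j+1,k)-\alpha(i,j,k+1)\qquad(k\ge2)\tag{5.1}$$

$$2\beta(i,j,1)=2\alpha(i+1,j,1)+2\alpha(i,j+1,1)-\alpha(i+1,j+1,0)-\alpha(i,j,2)\tag{5.2}$$

Setting $j=0$ in (5.1) gives $\alpha(i+1,0,k)=\alpha(i,0,k+1)$ for $k\ge2$. Setting $i=j=0$ in (5.2) gives $\alpha(1,1,0)=\alpha(2,0,0)$. For every $n$ it follows that

$$\alpha(i,j,0)=0\tag{5.3}$$

This settles $n\le3$, where the only other monomial is $c_0c_1^3$. From now on $n\ge4$.

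Comparing (5.1) with its image under $i\leftrightarrow k$ gives

$$\alpha(i+1,j,k)=\alpha(i,j,k+1)\qquad(i,k\ge2)\tag{5.4}$$

Computing $\beta(i,1,k)$ from both (5.1) and (5.2) gives

$$3\alpha(i,k,2)=4\alpha(i,k+1,1)\qquad(k\ge2)\tag{5.5}$$

### 5.2 One equation with $m=3$

From (3.7) we obtain

$$\begin{aligned}\varphi\,u_{3,0}&=c_0^2f_{0,3}-2c_0c_1f_{1,2}+4(c_0c_2-c_1^2)f_{2,1}\\\langle R_\Box f_{1,2}\rangle_j&=c_0c_{j+3}-4c_1c_{j+2}+7c_2c_{j+1}-4c_3c_j\\\langle R_\Box f_{2,1}\rangle_j&=c_0c_{j+2}-5c_1c_{j+1}+6c_2c_j\end{aligned}$$

Put $z_k=\alpha(1,k,n-1-k)$ and $y_k=\alpha(2,k,n-2-k)-\beta(1,k,n-2-k)$. Taking $j=n-4$ in (4.1), and using (5.3), we get

$$8z_1-14z_2+8z_3+4y_0-20y_1+24y_2=0$$

Equations (5.3), (5.2) and (5.1) give respectively $y_0=-z_1$, $y_1=\frac12z_2-z_1$ and $y_2=z_3-z_2$. Hence

$$3z_1-6z_2+4z_3=0\tag{5.6}$$

### 5.3 Proof of Theorem 2

If $n=4$, then $z_1=z_2$ and $z_3=0$. If $n\ge5$, equation (5.5) with $i=1$ gives $3z_2=4z_1$. Moreover, $z_3=z_1$ for $n=5$, while $z_3=z_2$ for $n\ge6$ by (5.4). In each case (5.6) forces $z_1=z_2=0$.

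By (5.4) and symmetry, all $z_k$ vanish. Then (5.5) shows that $\alpha$ vanishes when one index equals $2$, and (5.4) extends this to all indices. Lemma 4 now gives $\Phi=0$.

The three-loop functions listed in Theorem 2 therefore have independent symbols. By sections 3.4 and 4.2, the same holds at one and two loops. Applying Lemma 3 for $L=1,2,3$ shows that the whole list is algebraically independent. Each of the relations (1.2), (1.4) and (1.3) eliminates one omitted function in favor of listed ones. Hence the list generates $\mathcal R_3$, and these relations generate all others. ∎

## 6 Modular functions with four or more loops

Let $\Phi$ be a null functional with $\rho\ge5$. We shall prove the following statement by induction on $h=0,\dots,\rho-3$, where $J_h=2(h+1)^2+7$.

**P($h$).** *One has $\Phi(c_l\,c_i\,c_j\,c_{k_1}\cdots c_{k_{\rho-3}})=0$ whenever $l\le1$, $j\ge J_h$, and at most $h$ of the $k_r$ are less than $2$. The index $i$ is arbitrary.*

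### 6.1 The case $h=0$

We take $m=1$ and the letters $\partial_X^{k_r-d_r}\partial_Y^{k_r}$, with all $k_r\ge2$. Two choices will be used:

- all $d_r$ vanish;
- the last two $d_r$ equal $2$, with the corresponding $k_r$ at least $4$ and $6$, and the other $d_r$ vanish.

In both cases, the order of each letter in $\partial_X$ exceeds the degree in $X$ of the distribution on which it acts. Thus $R_D$ is multiplication by

$$-D\varphi=-\frac{X^{d_r}}{d_r!}\Big(c_{k_r}+\frac{c_{k_r+1}}{d_r+1}XY+O(Y^2)\Big)$$

The terms $O(Y^2)$ act as zero. Let $t_0,t_u,t_v,t_r$ be the variables attached to the indices $l,i,j,k_r$. With $T=t_u^it_v^j\prod t_r^{k_r}$ and $d=\sum d_r$, equation (4.1) becomes

$$\Phi\Big(T\,\Big(\frac{t_v}{d+1}+t_u-t_0-\sum_r\frac{t_r}{d_r+1}\Big)\Big)=0\tag{6.1}$$

Let $j\ge2$. In the first choice we may exchange the roles of $t_v$ and $t_r$, which gives

$$\Phi(Tt_v)=\Phi(Tt_r)\tag{6.2}$$

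The difference between the two choices then gives $(\frac43-\frac45)\Phi(Tt_v)=0$. This step needs two letters, which is why it fails at three loops.

If $j\ge9$ and all $k_r\ge2$, we use (6.2) to transfer six units from $j$ to the last two $k_r$. This shows that $\Phi(T)=0$. Equation (6.1) then gives $\Phi(Tt_0)=0$, which proves P($0$).

### 6.2 The induction step

Assume P($h-1$). We start from (4.2) and apply $\rho-3-h$ letters $\Box^k$ with $k\ge2$. By (4.3), the result is $\pm(Af_{0,1}+Bf_{1,0})$. Now $A=c_0c_i\prod c_k$, and $B$ equals $-c_1c_i\prod c_k$ plus terms of the same form as $A$.

Next we apply $h$ further letters, in the order

$$\partial_X^e\partial_Y^{\nu_1},\quad\partial_Y^{\nu_2-\nu_1},\quad\dots,\quad\partial_Y^{\nu_h-\nu_{h-1}}$$

Here $e\in\{0,1\}$ and $\nu_r\in\{4r-2+e,\ 4r+e\}$. We fix $J\ge J_{h-1}+4h+1$ and take $j=J-\nu_h$, so that $j\ge J_{h-1}$.

By P($h-1$), a term can contribute to (4.1) only if each of these $h$ letters supplies a factor $c_0$ or $c_1$. Each letter has order at least two in $\partial_Y$, so $D\varphi$ contains neither. We may therefore replace $R_D$ by $(c_0+c_1XY)D$.

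Apart from the factor $\partial_X^e$, these operators followed by $\langle\ \rangle_j$ send $f_{\sigma,s}$ to

$$\sum_{b=0}^h(-1)^b\frac{(\sigma+b)!}{\sigma!}\,c_0^{h-b}c_1^b\,c_{J+s-b}\sum_{r_1<\dots<r_b}\ \prod_{a=1}^b(\nu_{r_a}+s-a+1)\tag{6.3}$$

This has degree at most one in each $\nu_r$, and each $\nu_r$ takes two values. The resulting equations thus hold identically in the $\nu_r$. The inner sum in (6.3) has total degree $b$, so the terms with different $b$ are linearly independent.

For $e=1$ the operators act on $Bf_{0,0}$, and we obtain

$$\Phi\big(B\,c_0^{h-b}c_1^b\,c_{J-b}\big)=0\qquad(0\le b\le h)$$

For $e=0$ the contribution of $Bf_{1,0}$ therefore vanishes. The contribution of $Af_{0,1}$ gives

$$\Phi\big(A\,c_0^{h-b}c_1^b\,c_{J+1-b}\big)=0\qquad(0\le b\le h)$$

Since $J_h=J_{h-1}+4h+2$, the second equation proves P($h$) for $l=0$. The first then proves it for $l=1$.

### 6.3 Proof of Theorem 3

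A monomial divisible by $c_0$ has an index which is at least $n/L=(w-L-1)/L$. For $w\ge2L^3$ this is at least $J_{\rho-3}=2(L-1)^2+7$. By P($\rho-3$), a null functional vanishes on all such monomials, and by Lemma 4 it is zero.

At lower weights, Theorem 3 involves only functions with all $a_r\ge2$. These correspond to monomials free of $c_0$, and Lemma 4 applies directly. The symbols are thus linearly independent at every weight, and Lemma 3 completes the proof. ∎

## 7 Discussion and Comments

For the functions (1.1), we have answered the question of [1] completely through three loops, and outside a finite range of weights at each higher loop order. At fixed loop order there are just two non-trivial infinite families of reductions. The two-loop family of [1] reflects the invariance of the discriminant of a binary quadratic form. The three-loop family reflects the fact that two particles of equal mass in two dimensions can only exchange their momenta, which is the content of (2.4).

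We have not classified the relations with $L\ge4$ and $w<2L^3$. Such relations do exist, an example being the reduction of $C_{1,1,1,1,1}$ conjectured in [1] and proven in [3]. The bound $2L^3$ is unlikely to be sharp. The symbol used here vanishes identically for $w<2L$, so that range requires the lower-loop terms in Lemma 1.

We have also not treated other graph topologies. Their inclusion would require an analogue of Lemma 2.

## A Proof of Lemma 4

Suppose that $\Phi\ne0$. Order the monomials lexicographically by their non-increasing sequences of indices. Let $k_1\ge\dots\ge k_\rho=\ell$ be the largest sequence on which $\Phi$ is non-zero. By assumption, $\ell\ge1$.

### A.1 Removing the largest indices

Choose $h\ge2$ and an odd $m$ such that $k_r>m$ for $3\le r\le h$. In (4.1) take $i=k_1$ and $j=k_2$, and apply first the letters $\Box^{k_3},\dots,\Box^{k_h}$. Each acts as multiplication by $-(c_{k_r}+c_{k_r+1}XY+\dots)$.

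Any term in which one of $k_1,\dots,k_h$ is raised is lexicographically larger, so $\Phi$ vanishes on it. Consequently the functional $\Phi'(F)=\Phi(c_{k_1}\cdots c_{k_h}F)$ annihilates

$$\text{the coefficient of }f_{m',0}\text{ in }R_D\cdots R_{D'}\,\varphi f_{0,m}\tag{A.1}$$

for any $\rho-h-1$ letters, where $m'$ is fixed by their heights.

The functional $\Phi'$ is non-zero on the tail $c_{k_{h+1}}\cdots c_{k_\rho}$ and zero on all larger monomials. If the indices of the tail differ by at most one, the tail is the smallest monomial with its number of factors and index sum. In that case $\Phi'$ is supported on the tail alone. To reach a contradiction, it then suffices to find the tail with a non-zero coefficient in (A.1). In doing so we may set to zero every $c_k$ which does not occur in it.

We abbreviate $f_\sigma=f_{\sigma,m-\sigma}$ and $R_k=R_{\Box^k}$.

### A.2 The case of odd $\ell$

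Take $m=\ell$, and take the least $h\ge2$ for which the tail is a power $c_\ell^a$. Then $\varphi f_0=-c_\ell f_\ell$ and $R_\ell f_\ell=-2c_\ell f_\ell$. The coefficient of $f_\ell$ in $R_\ell^{a-1}\varphi f_0$ is $-(-2)^{a-1}c_\ell^a$, which is non-zero.

### A.3 The case of even $\ell$ with $k_{\rho-1}\le\ell+1$

Take $m=\ell+1$, and take the least $h\ge2$ for which the tail has the form $c_\ell^ac_{\ell+1}^b$. Then $a\ge1$, and $a+b\ge2$ because $\rho\ge4$. From (3.7),

$$\begin{aligned}\varphi f_0&=(\ell+1)c_\ell f_\ell-c_{\ell+1}f_{\ell+1},&\qquad R_{\ell+1}\varphi f_0&=-2c_{\ell+1}\varphi f_0,\\R_\ell f_\ell&=\ell\,(c_\ell f_\ell+c_{\ell+1}f_{\ell+1}),&R_\ell f_{\ell+1}&=\ell\,c_\ell f_{\ell+1}\end{aligned}$$

If $b\ge1$, the coefficient of $f_{\ell+1}$ in $R_\ell^aR_{\ell+1}^{b-1}\varphi f_0$ is

$$(-2)^{b-1}\ell^a\big(a(\ell+1)-1\big)\,c_\ell^ac_{\ell+1}^b\ne0$$

If $b=0$, we set $c_{\ell+1}=0$ and use $R_{\ell-1}f_\ell=2(\ell+1)c_\ell f_{\ell+1}$. The coefficient of $f_{\ell+1}$ in $R_\ell^{a-2}R_{\ell-1}\varphi f_0$ is then $2(\ell+1)^2\ell^{a-2}c_\ell^a$, which is again non-zero.

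### A.4 The case of even $\ell$ with $k_{\rho-1}\ge\ell+2$

Put $k=k_{\rho-1}$ and $\nu=k+\ell$. Take $h=\rho-2$, $m=\ell+1$, and the single letter $\partial_X^{\nu-m'}\partial_Y^{\nu-m}$ with odd $m'\le\nu$. By (3.7), the expression (A.1) equals

$$\sum_r\binom mrH(r)\,c_rc_{\nu-r},\qquad H(r)=\binom{m'}r+(-1)^\nu\binom{m'}{\nu-r}$$

Under $\Phi'$ only $r=\ell$ and $r=\ell+1$ survive. Each $m'$ thus gives a linear equation in two unknowns, characterized by the ratio $\kappa=(\ell+1)H(\ell+1)/H(\ell)$.

- For $m'=\ell+1$, we have $\kappa=2$ if $k=\ell+2$, and $\kappa=1$ otherwise. In particular, $\kappa=1$ when $\nu$ is odd.
- For even $\nu$ and $m'=\nu-1$, we have $H(r)=\binom\nu r$, so that $\kappa=k\ge4$.
- For odd $\nu$ and $m'=\nu-2$, we have $H(r)=\binom\nu r(\nu-2r)/\nu$. Here $k\ge\ell+3\ge5$, so that $\kappa=k(k-\ell-2)/(k-\ell)\ge k/3>1$.

For either parity of $\nu$ we have two independent equations. They force $\Phi'(c_kc_\ell)=0$, a contradiction. ∎
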